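\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ud}{\underline{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}
\title{The Half-Logarithmic Cost of Time-invariant\\ Prefix Coding for LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear--quadratic--Gaussian (LQG) control when the state reaches the controller through variable-length prefix-free codewords. For an $m$-dimensional plant, Cuvelier, Tanaka, and Heath showed that a time-invariant code with shared dither comes within about $1.26m+1$ bits of the directed information (DI) lower bound $\cR$. We determine the worst-case gap up to an absolute constant. For every plant and every cost above the full-information optimum, one deterministic memoryless quantizer of the innovation and one fixed prefix code operate within $\frac12\log_2 m+O(1)$ bits of $\cR$, using no randomness. With dither the gap is at most $\frac12\log_2(d+2)+2.78$, where $d\le\min\{m,1.39\cR\}$. We also prove a converse that strengthens the DI bound by a half-logarithmic term and applies to time-varying randomized policies. It follows that the worst-case gap is $\frac12\log_2(1+\min\{m,\cR\})+O(1)$, and that $n$ copies of any plant with $\cR>0$ require $n\cR+\frac12\log_2 n+O(1)$ bits per step.
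\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper concerns LQG control of a plant whose sensor and controller are separated by a digital link. Each bit on the link consumes bandwidth and energy, so one wants to know how few bits per sample suffice for a given control cost. One also wants the link to be simple. Codebooks that change at every step, and random dithers that must stay synchronized at both ends, are burdens that a fixed quantizer avoids.

We adopt the model of Cuvelier, Tanaka, and Heath \cite{CTH}, in which the sensor sends one prefix-free binary word per step. At control cost $\gamma$, the average word length is at least the minimum directed information $\cR(\gamma)$. The main result of \cite[Thm.~IV.3]{CTH} is that a dithered quantizer and a single fixed prefix code attain
\begin{equation}\label{eq:old}
\cR(\gamma)+m\Big(1+\tfrac12\log_2\tfrac{2\pi\mathrm e}{12}\Big)+1 .
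\end{equation}
That paper asks whether the dependence on the dimension $m$ can be reduced, and whether the dither can be removed.

\subsection{Our Contribution}
We answer both questions and show that the resulting dependence on $m$ is optimal.
\begin{enumerate}
\item A deterministic, memoryless, time-invariant quantizer with a fixed prefix code attains $\cR(\gamma)+\frac12\log_2m+O(1)$, with an absolute constant (Theorem~\ref{thm:main}(i)).
\item With dither, a fixed prefix code attains $\cR(\gamma)+\frac12\log_2(d+2)+2.78$ for an effective dimension $d\le\min\{m,1.39\cR(\gamma)\}$ (Theorem~\ref{thm:main}(ii)). This is below \eqref{eq:old} for all $m\ge3$.
\item Every policy needs at least $\cR(\gamma)+\frac12\log_2(1+\ud)-12$ bits, for a second effective dimension $\ud$ (Theorem~\ref{thm:conv}).
\end{enumerate}
As in \cite{CTH}, the upper bounds hold both in expectation and almost surely. Corollary~\ref{cor:tight} lists the settings in which the bounds meet up to a constant. The constructions are existence proofs. We have not optimized the constants, and the one in the first result is large.

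\subsection{Literature Review}
The DI bound on prefix-free feedback goes back to Silva, Derpich, and {\O}stergaard \cite{Silva}. It was reduced to a log-det program in \cite{SDP}, and \cite{CTHconv} proves it in the presence of shared randomness. Dithered scalar quantizers with time-varying codes leave a gap linear in the dimension \cite{TanakaISIT}. Kostina and Hassibi \cite{KH} obtained a gap of $O(\log m)$ at high resolution, without dither but with a time-varying entropy coder. Recently Atay, Chandrasekaran, and Kostina \cite{ACK} treated general nonlinear plants over a finite horizon. Their codebooks depend on time and on the past messages, and in the LQG case their gap tends to $\log_2(\cR(\gamma)+3.4)+2$. The gap in our second result is smaller than this for every value of $\cR(\gamma)$, although it uses a dither and theirs does not.

The proof in \cite{ACK} rests on the strong functional representation lemma of Li and El Gamal \cite{LiEG}. We use their Poisson construction, together with the analysis of its index from \cite{LiAn}. The half-logarithmic redundancy of channel simulation with shared randomness was established in \cite{SW,FSW}, and \cite{FHAL,Li26} give sharp one-shot bounds. Proposition~\ref{prop:pfr} below is a fixed-code variant of Li's variance bound \cite{Li26}, and our second result is a short application of it. The new arguments lie in the first and third results.

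Half-logarithmic converses are known for block coding of memoryless sources \cite{ZYW,Fan}. Space-filling losses are classical at high resolution \cite{Zador}, also for causal codes \cite{LZ}. Our converse shares with the block results the use of anticoncentration of the information density. The added difficulty is that past codewords can shape the law of the current state. We know of no earlier converse for this control problem that gains a term growing with the dimension at a fixed cost per component.

To remove the dither, we transport one Gaussian law exactly onto another by a discrete random shift of small entropy. The least such entropy is a continuous analogue of Tao's entropy transport distance \cite{Tao}. Ling and Li \cite{LingLi} used dissections into countably many translates to prescribe the error law of a quantizer, and the greedy step in Lemma~\ref{lem:complete} follows these two works. The last step, which makes the encoder deterministic, is an approximate purification in the spirit of \cite{DWW}.

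\textbf{Notation and Organization:} We write $|x|_M^2=x^\top Mx$, $x^t=(x_0,\dots,x_t)$, and $y_+=\max\{y,0\}$. The density of $\mathcal N(0,\Sigma)$ is $\varphi_\Sigma$. Entropies and divergences are in nats, while bitrates and the word length $\ell(\cdot)$ are in bits. The letter $C$ denotes an absolute constant that may change from line to line. Section~\ref{sec:model} states the problem, Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:ach} proves achievability. Three technical lemmas are proved in the Appendix.

\section{System Model and Problem Formulation}\label{sec:model}
The plant is
\[
x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^m,
\]
with $x_0\sim\mathcal N(0,X_0)$ and IID noise $w_t\sim\mathcal N(0,W)$, $W\succ0$. The cost weights are $Q\succeq0$ and $\Phi\succ0$. As in \cite{SDP}, $(A,B)$ is stabilizable and $(A,Q^{1/2})$ is detectable.

The two ends may share an IID dither $\{\delta_t\}$ with values in any standard Borel space. At time $t$ the encoder draws a word $a_t\in\{0,1\}^*$ from a kernel given $(x^t,a^{t-1},\delta^t)$. The controller then draws $u_t$ from a kernel given $(a^t,\delta^t,u^{t-1})$. Each of $\delta_t$ and $w_t$ is independent of everything generated before it. Let $\cG_t=\sigma(a^{t-1},\delta^t,u^{t-1})$. The constraints of \cite{CTH}, from weakest to strongest, are as follows.

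\smallskip\noindent\textbf{Prefix Constraint 1.} The conditional support of $a_t$ given $\cG_t$ is prefix-free.

\noindent\textbf{Prefix Constraint 2.} For each $t$, the support of $a_t$ is prefix-free.

\noindent\textbf{Prefix Constraint 3.} The union over $t$ of the supports of $a_t$ is prefix-free.

\smallskip Let $J_T=\sum_{t<T}(|x_{t+1}|_Q^2+|u_t|_\Phi^2)$. Under Prefix Constraint $i$, define
\[
\cL_i(\gamma)=\inf\Big\{\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\,\ell(a_t)\ :\ \limsup_{T\to\infty}\frac{\E J_T}{T}\le\gamma\Big\},
\]
so that $\cL_1\le\cL_2\le\cL_3$.

Let $S\succeq Q$ be the stabilizing solution of the control Riccati equation. Put $K=-(B^\top SB+\Phi)^{-1}B^\top SA$ and $\Theta=K^\top(B^\top SB+\Phi)K$. Completing the square gives
\begin{equation}\label{eq:cost}
J_T=|x_0|_{S-Q}^2-|x_T|_{S-Q}^2+\sum_{t<T}\Big(|u_t-Kx_t|^2_{B^\top SB+\Phi}+|w_t|_S^2+2w_t^\top S(Ax_t+Bu_t)\Big).
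\end{equation}
The full-information cost is $\Tr(WS)$. We assume throughout that $D:=\gamma-\Tr(WS)>0$.

\section{Rate Distortion Lower Bound}\label{sec:conv}
The DI bound of \cite{SDP,CTH} can be written as $\cR(\gamma)=\min_{P\in\mathcal P}F(P)/\ln2$, where
\[
F(P)=\frac12\ln\frac{\det(APA^\top+W)}{\det P},\qquad
\mathcal P=\{P\succeq0:\ P\preceq APA^\top+W,\ \Tr(\Theta P)\le D\}.
\]
Both $F$ and $\mathcal P$ are convex. The set $\mathcal P$ is compact, because $A+BK$ is stable and $KPK^\top$ is bounded on $\mathcal P$. Fix a minimizer $\hat P\succ0$ and define
\[
\hat P_+=A\hat PA^\top+W,\quad \Lambda=\hat P^{-1}-\hat P_+^{-1},\quad
\Pi=(\hat P^{-1}+A^\top W^{-1}A)^{-1},\quad \Gamma=\Lambda+W^{-1}+A^\top W^{-1}A .
\]
Here $\Lambda$ is the signal-to-noise matrix of the optimal test channel. Since $\hat P_+\succeq W$, we have $0\preceq\Lambda\preceq\hat P^{-1}\preceq\Pi^{-1}\preceq\Gamma$. Our bounds involve three notions of dimension:
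\[
r=\operatorname{rank}\Lambda,\qquad d=\Tr(\hat P\Lambda),\qquad \ud=\Tr(\Gamma^{-1}\Lambda\Pi\Lambda).
\]
The eigenvalues $\epsilon_i$ of $\hat P\Lambda$ lie in $[0,1)$, and $\cR(\gamma)=-\frac12\sum_i\log_2(1-\epsilon_i)$. Hence
\begin{equation}\label{eq:dims}
\ud\le\sum_i\epsilon_i^2\le d\le\min\{r,\ 2\ln2\cdot\cR(\gamma)\},
\end{equation}
and $\ud>0$ whenever $\cR(\gamma)>0$.

\begin{theorem}\label{thm:conv}
For every plant and every $\gamma>\Tr(WS)$,
\[
\cL_1(\gamma)\ge\cR(\gamma)+\Big(\tfrac12\log_2(1+\ud)-12\Big)_+ .
\]
\end{theorem}

The proof looks at the estimation error backward in time. Its conditional density lies below a Gaussian density times a factor $\exp(h)$, and the mean of $h$ is the rate in excess of DI. The next lemma, proved in the Appendix, shows that this mean is large when $h$ is steep.

\begin{lemma}\label{lem:edge}
Suppose $\kappa:=\sqrt{\ud}/4\ge2$. Let $h\in C^2(\mathbb R^m)$ satisfy $\nabla^2h\succeq-\Gamma$, and let the random vector $n$ have a density $p\le\varphi_\Pi\exp(h)$. For $b\in\mathbb R^m$, put $\xi=\nabla h(n)-\Lambda n-b$. Then
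\[
\E h(n)\ge\ln\kappa-4-\frac{4\ln\kappa}{\kappa^2}\Big(\KL(p\|\varphi_\Pi)+\ln3+\E|\xi|^2_{\Gamma^{-1}}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix a policy of finite rate that meets the cost constraint. Let
\[
e_t=x_t-\E[x_t|\cG_t],\qquad z_t=x_t-\E[x_t|\cG_{t+1}],\qquad c_t=e_t-z_t .
\]
Then $c_t$ is $\cG_{t+1}$-measurable, and $e_{t+1}=Az_t+w_t$ with $w_t$ independent of $(z_t,\cG_{t+1})$. Write $f=\varphi_{\hat P_+}$, $g=\varphi_{\hat P}$, and $\iota_t=\ln\big(g(z_t)/f(e_t)\big)$.

\emph{Step 1: second moments.} Choose $L_0$ with $A-L_0Q^{1/2}$ stable. Writing $Ax_t=(A-L_0Q^{1/2})x_t+L_0Q^{1/2}x_t$ shows that the cost constraint implies $\sum_{t\le T}\E|x_t|^2=O(T)$. We may therefore let $T\to\infty$ along a subsequence on which $\E|x_T|^2$ is bounded and $T^{-1}\sum_{t<T}\E z_tz_t^\top$ converges to some $Z$. All limits below are along this subsequence.

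Since $u_t$ is $\cG_{t+1}$-measurable, \eqref{eq:cost} gives $\Tr(\Theta Z)\le D$. Since $\E z_tz_t^\top\preceq\E e_te_t^\top$, we also have $Z\preceq AZA^\top+W$. Thus $Z\in\mathcal P$, and first-order optimality of $\hat P$ yields
\begin{align}
\lim\frac1T\sum_{t=1}^T\E\iota_t&=F(\hat P)+\tfrac12\Tr\big(\hat P_+^{-1}(AZA^\top+W)\big)-\tfrac12\Tr(\hat P^{-1}Z)\nonumber\\
&=F(\hat P)+\langle\nabla F(\hat P),Z-\hat P\rangle\ \ge\ F(\hat P).\label{eq:iota}
\end{align}

\emph{Step 2: the backward density.} For $t\ge1$, the density of $e_t$ given $\cG_t$ is $f_t(e)=\E[\varphi_W(e-Az_{t-1})|\cG_t]$. It is positive, bounded, and smooth, and $\nabla^2\ln f_t\succeq-W^{-1}$. Let $p_t$ be the conditional probability, given $\cG_t$, of the word actually sent. By Bayes' rule, the density of $z_t$ given $(\cG_t,a_t)$ is at most $f_t(z+c_t)/p_t$. Conditioning further on $(u_t,\delta_{t+1})$ does not change it.

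With $L=\hat PA^\top\hat P_+^{-1}$, Gaussian conditioning gives
\begin{equation}\label{eq:gauss}
g(z)\,\varphi_W(e-Az)=f(e)\,\varphi_\Pi(z-Le).
\end{equation}
Put $\cH_t=\sigma(\cG_{t+1},e_{t+1})$ and $n_t=z_t-Le_{t+1}$. By \eqref{eq:gauss}, the density of $n_t$ given $\cH_t$ is at most $\varphi_\Pi\exp(h_t)$, where
\[
h_t(n)=\ln\frac{f_t(z+c_t)\,f(e_{t+1})}{p_t\,g(z)\,f_{t+1}(e_{t+1})},\qquad z=n+Le_{t+1}.
\]
Let $\Delta_t$ be the expected divergence of this conditional density from $\varphi_\Pi$. Then $0\le\Delta_t\le\E h_t(n_t)$. Moreover,
\[
h_t(n_t)=-\ln p_t-\iota_t+\ln\frac{f_t}{f}(e_t)-\ln\frac{f_{t+1}}{f}(e_{t+1}).
\]
The last two terms telescope, and $\E\ln(f_t/f)(e_t)$ is finite and nonnegative. Kraft's inequality gives $\E[-\ln p_t]\le\ln2\cdot\E\ell(a_t)$. With \eqref{eq:iota}, the rate of the policy is therefore at least
\begin{equation}\label{eq:hbar}
\cR(\gamma)+\frac{\bar h}{\ln2},\qquad \bar h:=\liminf\frac1T\sum_{t=1}^T\E h_t(n_t)\ge0 .
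\end{equation}
This proves the theorem if $\ud<64$. Assume from now on that $\ud\ge64$.

\emph{Step 3: the slope.} We have $\nabla^2h_t\succeq-W^{-1}\succeq-\Gamma$ and $\nabla h_t(n_t)=\Lambda n_t+b_t+\xi_t$, where
\[
b_t=\Lambda Le_{t+1}-\hat P_+^{-1}c_t,\qquad \xi_t=\nabla\ln(f_t/f)(e_t).
\]
The vector $b_t$ is $\cH_t$-measurable. Let $t\ge2$ and $\bar n=\E[n_{t-1}|\cH_{t-1}]$. Differentiating $f_t$ and using $AL=I-W\hat P_+^{-1}$ gives
\[
\xi_t=\hat P_+^{-1}e_t-W^{-1}\big(e_t-A(Le_t+\bar n)\big)=W^{-1}A\bar n .
\]
Hence $|\xi_t|^2_{\Gamma^{-1}}\le|\xi_t|^2_W\le|\bar n|^2_{\Pi^{-1}}$. A law with mean $\bar n$ has divergence at least $\frac12|\bar n|^2_{\Pi^{-1}}$ from $\varphi_\Pi$, so $\E|\xi_t|^2_{\Gamma^{-1}}\le2\Delta_{t-1}$.

Apply Lemma~\ref{lem:edge} conditionally on $\cH_t$ and average over $t$. Since $\Delta_t\le\E h_t(n_t)$, we obtain
\[
\bar h\ge\ln\kappa-4-\frac{4\ln\kappa}{\kappa^2}(3\bar h+\ln3).
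\]
If $\bar h\le\ln\kappa$, the last term is at most $12\mathrm e^{-2}+2\mathrm e^{-1}\ln3<2.5$. So in all cases $\bar h\ge\ln\kappa-6.5\ge\frac12\ln(1+\ud)-12\ln2$. Now use \eqref{eq:hbar}.
\end{proof}

\section{Upper Bounds (Achievability)}\label{sec:ach}
Both of our schemes are predictive. Starting from $\bar x_0=0$, the encoder maps the innovation $e_t=x_t-\bar x_t$ to an index $q_t$ and sends that index with a fixed prefix code. The index names a reproduction point $c(q_t)$, and both ends compute
\begin{equation}\label{eq:loop}
\hat x_t=\bar x_t+c(q_t),\qquad u_t=K\hat x_t,\qquad \bar x_{t+1}=A\hat x_t+Bu_t .
\end{equation}
The error $z_t=e_t-c(q_t)$ then obeys $e_{t+1}=Az_t+w_t$. Since the code is fixed, Prefix Constraint 3 holds.

\subsection{Key ingredients}
Let $0\prec P\preceq\Sigma$ be any two matrices, and put $f=\varphi_\Sigma$, $g=\varphi_P$, and $\nu=\mathcal N(0,\Sigma-P)$. Let $\G$ be the law of $(e,z)$ when $z\sim g$ and $c\sim\nu$ are independent and $e=z+c$. Write
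\[
\lambda(e,z)=\frac{g(z)}{f(e)},\qquad \iota=\ln\lambda,\qquad R=\frac12\ln\frac{\det\Sigma}{\det P}.
\]
In suitable coordinates $\Sigma=I$ and $P=\operatorname{diag}(\rho_i)$. Put $\epsilon_i=1-\rho_i$ and $d=\sum_i\epsilon_i$. For the pair $(\hat P_+,\hat P)$ this agrees with Section~\ref{sec:conv}.

Under $\G$, the variable $\iota-R$ is distributed as $\sum_i\sqrt{\epsilon_i}\,\zeta_i\zeta_i'$ for independent standard normals $\zeta_i,\zeta_i'$. Consequently
\begin{equation}\label{eq:mom}
\E\iota=R,\quad \operatorname{Var}\iota=d,\quad \E\lambda^{-1}=1,\quad
\E\lambda^{-1/2}=\prod_i\frac{(1-\epsilon_i)^{1/4}}{(1-\epsilon_i/4)^{1/2}}\le\exp(-d/8).
\end{equation}

\subsubsection{Poisson codebooks \cite{LiEG}}
A Poisson codebook is a sequence $\omega=\{(t_j,c_j)\}_{j\ge1}$, where $t_1<t_2<\cdots$ is a unit-rate Poisson process and the $c_j$ are IID with law $\nu$, independent of the $t_j$. It quantizes $e$ to the index $q_\omega(e)$ that minimizes the \emph{score} $t_j/\lambda(e,e-c_j)$.

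\begin{proposition}\label{prop:pfr}
Let $q=q_\omega(e)$.
\begin{enumerate}[label=(\roman*)]
\item For each $e$, the error $e-c_q$ has the conditional law of $z$ given $e$ under $\G$.
\item There is a prefix code on $\mathbb N$, not depending on $\omega$, whose lengths $l(j)$ satisfy
\[
\E\,l(q)\le R/\ln2+\tfrac12\log_2(d+2)+2.78
\]
when $e\sim f$ is independent of $\omega$. Moreover, $\E[l(q)^2|e]=O(1+|e|^4)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For fixed $e$, the scores form a unit-rate Poisson process with independent marks of law $\lambda(e,e-c)\nu(dc)$. This is the conditional law of $c$ given $e$, which proves (i). It also shows that the winning score $s$ is standard exponential and independent of the winning mark.

Write $\lambda=\lambda(e,e-c_q)$, so that $t_q=s\lambda$. Given the winner, the other points form a Poisson process of intensity at most $dt\,\nu(dc)$. Hence $q$ is stochastically dominated by $\tilde q=1+\mathrm{Poisson}(s\lambda)$. Given $\lambda$, the variable $\tilde q-1$ is geometric with mean $\lambda$, so
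\[
H(\tilde q|\lambda)=R+\E\psi(1/\lambda),\qquad \psi(y)=(1+1/y)\ln(1+y)=\int_0^1\frac{1+y}{1+xy}\,dx .
\]
The function $\psi$ is concave, so $H(\tilde q|\lambda)\le R+2\ln2$ by \eqref{eq:mom}. The variable $\ln s$ has variance $\pi^2/6$ and differential entropy $1+\gamma_{\mathrm E}$, where $\gamma_{\mathrm E}$ is Euler's constant. Data processing and the Gaussian entropy bound give
\[
I(\lambda;\tilde q)\le I(\iota;\iota+\ln s)\le\tfrac12\ln\big(2\pi\mathrm e\,(d+\pi^2/6)\big)-1-\gamma_{\mathrm E}.
\]
Thus $H(\tilde q)\le R+\frac12\ln(d+2)+1.229$.

The mass function $\tilde p$ of $\tilde q$ is decreasing. Take the Shannon lengths for the weights $0.999\,\tilde p_j+0.001/(j(j+1))$. These lengths are nondecreasing, so $\E l(q)\le\E l(\tilde q)\le H(\tilde q)/\ln2+1.002$, as required. The last claim follows from $l(j)\le2\log_2j+12$ and $\E[q|e]\le1+\exp(R+\frac12|e|^2_{\Sigma^{-1}})$.
\end{proof}

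\subsubsection{Exact transport by discrete shifts}
Without dither, the error of a quantizer carries the imprint of its codebook. This imprint can accumulate in the loop over an arbitrarily long mixing time. We avoid the problem by requiring the error to be exactly Gaussian. Define
\[
\tau(\Sigma,P)=\inf H(e-z)-R,
\]
where the infimum is over couplings of $e\sim f$ and $z\sim g$ for which $e-z$ is discrete. The quantity $\tau$ is invariant under linear changes of coordinates. It is subadditive over independent blocks of coordinates, as one sees by taking product couplings.

\begin{lemma}\label{lem:transport}
For all $m\times m$ matrices $0\prec P\preceq\Sigma$, we have $\tau(\Sigma,P)\le\frac12\ln m+C$.
\end{lemma}

If $\Sigma=APA^\top+W$, such a coupling defines a privately randomized quantizer for which $f$ is an invariant density of $\{e_t\}$. The next lemma removes the private randomness.

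\begin{lemma}\label{lem:pure}
Let $P\in\mathcal P$ satisfy $P\succ0$ and $\Tr(\Theta P)<D$, and let $\Sigma=APA^\top+W$. Then there are a measurable map $q:\mathbb R^m\to\mathbb N$, points $c(j)$, and a prefix code with the following properties. The error $e-c(q(e))$ is bounded, and the word length is $O(1+\ln(1+|e|))$. Under the unique invariant law of $\{e_t\}$,
\[
\E\ell(a_t)<\frac{R+\tau(\Sigma,P)}{\ln2}+3,\qquad \E|z_t|_\Theta^2<D .
\]
\end{lemma}
Both lemmas are proved in the Appendix.

\subsection{Time-invariant near-achievability of the lower bound: Overview}
We can now state the main result. Here $r$, $d$, and $\ud$ are those of Section~\ref{sec:converseref}.\label{sec:overview}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ such that the following holds for every plant and every $\gamma>\Tr(WS)$.
\begin{enumerate}[label=(\roman*)]
\item There are a measurable map $q:\mathbb R^m\to\mathbb N$, points $c(j)$, and a prefix code such that the loop \eqref{eq:loop} with $q_t=q(e_t)$ has rate at most
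\[
\cR(\gamma)+\tfrac12\log_2(1+r)+C_1 .
\]
\item If the dither consists of IID Poisson codebooks for $(\hat P_+,\hat P)$, then the loop \eqref{eq:loop} with $q_t=q_{\delta_t}(e_t)$ and a fixed prefix code has rate at most
\[
\cR(\gamma)+\tfrac12\log_2(d+2)+2.78 .
\]
\item In both cases the control cost is at most $\gamma$. The bounds on rate and cost hold for the limit superior of the expected time averages, and almost surely for the limit superior of the time averages themselves.
\end{enumerate}
\end{theorem}

By Fubini's theorem, the almost sure conclusions in case (ii) persist when the dither sequence is frozen at a typical realization. The resulting quantizer is deterministic but time-varying. The quantizer in case (i) is both deterministic and fixed.

\begin{corollary}\label{cor:tight}
Let $i\in\{1,2,3\}$.
\begin{enumerate}[label=(\roman*)]
\item Let $m\ge1$, $\varrho\ge1$, and $\mu=\min\{m,\varrho\}$. Over all $m$-dimensional instances with $\cR(\gamma)=\varrho$,
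\[
\tfrac12\log_2(1+\mu)-13\le\sup\big(\cL_i(\gamma)-\cR(\gamma)\big)\le\tfrac12\log_2(1+\mu)+3.28 .
\]
\item Fix any instance with $\cR(\gamma)>0$. For $n$ independent copies with total cost $n\gamma$, the minimum bitrate is $n\cR(\gamma)+\frac12\log_2n+O(1)$.
\item If $\hat P^{-1}\succeq2(W^{-1}+A^\top W^{-1}A)$, then $|\cL_i(\gamma)-\cR(\gamma)-\frac12\log_2m|\le C$. When $\Theta\succ0$, this applies to all $\gamma$ close enough to $\Tr(WS)$.
\end{enumerate}
The rates in (ii) and (iii) are attained by deterministic memoryless quantizers.
\end{corollary}
\begin{proof}
(i) The upper bound follows from Theorem~\ref{thm:main}(ii) and \eqref{eq:dims}. For the lower bound, let $k=\lfloor\mu\rfloor$, $A=\operatorname{diag}(I_k,0)$, and $B=Q=\Phi=W=I_m$. Then $\Theta=\vartheta\operatorname{diag}(I_k,0)$ for some $\vartheta>0$. Take $D=\vartheta kp$, where $\frac k2\log_2(1+1/p)=\varrho$, so that $p\le\frac13$. Every $Z\in\mathcal P$ has diagonal blocks with $\Tr Z_{11}\le kp$ and $Z_{22}\preceq I$. Hence $\hat P=\operatorname{diag}(pI_k,I_{m-k})$ meets the first-order optimality condition. This gives $\cR(\gamma)=\varrho$ and
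\[
\ud=\frac{k}{(1+p)^2\,(1+2p(1+p))}\ge\frac k4 .
\]
Now apply Theorem~\ref{thm:conv}.

(ii) The average of the diagonal blocks of a matrix feasible for $n$ copies is feasible for one copy. So $I_n\otimes\hat P$ meets the first-order condition, and $\cR$, $r$, and $\ud$ are all multiplied by $n$. Apply Theorems~\ref{thm:conv} and \ref{thm:main}(i).

(iii) The hypothesis gives $\Lambda\succeq\frac12\hat P^{-1}$ and $\Pi^{-1}\preceq\Gamma\preceq\frac32\hat P^{-1}$. Hence $\ud\ge m/9$, and the same two theorems apply. If $\Theta\succ0$, then $\hat P\to0$ as $D\to0$.
\end{proof}

One cannot replace $\ud$ by $d$ in Theorem~\ref{thm:conv}. Take $A=2I$ and $B=Q=\Phi=W=I$, so that $\cR(\gamma)\ge m$ and $d\ge3m/4$ for all $\gamma$. Use a Poisson codebook with $P=I$ and $\Sigma=(4^k+(4^k-1)/3)I$ once every $k$ steps, and send the empty word otherwise. The cost is finite, and the rate tends to $m$ as $k\to\infty$. Thus $\cL_2(\gamma)-\cR(\gamma)\to0$ as $\gamma\to\infty$.

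\subsection{Proof of Theorem~\ref{thm:main}}
\emph{The deterministic scheme.} For small $\eta>0$, let $P=(1-\eta)\hat P$ and $\Sigma=APA^\top+W=(1-\eta)\hat P_++\eta W$. Then $P\in\mathcal P$ and $\Tr(\Theta P)<D$. As $\eta\to0$, we have $R\to\cR(\gamma)\ln2$, and $m-r$ of the numbers $\epsilon_i$ tend to $0$. On those coordinates $\|f-g\|_1\to0$, so \eqref{eq:near} in the Appendix gives $\tau\le24$ there once $\eta$ is small. Lemma~\ref{lem:transport} handles the other $r$ coordinates. By subadditivity, $\tau(\Sigma,P)\le\frac12\ln(1+r)+C$.

Take the quantizer of Lemma~\ref{lem:pure}. Its error is bounded and $W\succ0$, so $\{e_t\}$ satisfies Doeblin's condition. The chain therefore converges in total variation, and obeys the strong law for integrable functions, from every initial law \cite[Chs.~16--17]{MT}. For $t\ge1$ the laws of $e_t$ have uniformly Gaussian tails. Hence the time averages of $\ell(a_t)$ and $|z_t|^2_\Theta$ converge to their stationary means, almost surely and in expectation. This proves the rate bound in (i).

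\emph{The dithered scheme.} Here $(\Sigma,P)=(\hat P_+,\hat P)$. By Proposition~\ref{prop:pfr}(i), $z_t$ equals $P\Sigma^{-1}e_t$ plus independent Gaussian noise of covariance $P-P\Sigma^{-1}P$. So $\{e_t\}$ is a Gaussian autoregression whose noise covariance is at least $W$. The matrix $\Sigma\succ0$ solves its Lyapunov equation. The autoregression is therefore stable and positive Harris recurrent, with invariant density $f$ and bounded moments.

The conditional means of $\ell(a_t)$ and $|z_t|^2_\Theta$ given the past and $e_t$ are fixed functions of $e_t$ of at most quadratic growth. Their time averages converge to the stationary means, almost surely and in expectation. The deviations from these conditional means are martingale differences bounded in $L^2$, so their averages vanish almost surely. The limits are the mean length in Proposition~\ref{prop:pfr}(ii) and $\Tr(\Theta\hat P)\le D$. This proves the rate bound in (ii).

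\emph{The control cost.} In both schemes $u_t-Kx_t=-Kz_t$ and $x_{t+1}=(A+BK)x_t-BKz_t+w_t$. Hence $x_t$ and $u_t$ are bounded in $L^2$. The cross terms in \eqref{eq:cost} are then $L^2$-bounded martingale differences, and the terminal term is nonpositive. It follows that $\limsup J_T/T\le\Tr(WS)+D=\gamma$ almost surely, and likewise for $\E J_T/T$. \hfill$\square$

\section{Conclusion}
In the worst case, prefix-free LQG control costs $\frac12\log_2(1+\min\{m,\cR\})+O(1)$ bits more than directed information. As a function of the dimension alone, the optimal gap is attained by a fixed deterministic quantizer and a fixed code.

Several questions remain. We have not shown that $r$ can be replaced by $d$ in Theorem~\ref{thm:main}(i), so our dimension-free bound needs a dither or a time-varying quantizer. For an individual plant with $\ud$ much smaller than $d$, our bounds do not determine the bitrate up to a constant. We also have not treated singular process noise or partial observations. Finally, it would be useful to find structured quantizers that approach these rates with small constants.

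\appendices
\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma~\ref{lem:edge}}
Let $n'\sim\mathcal N(0,\Pi)$ be independent of $n$, and put $y=(n+n')/2$ and $\zeta=(n-n')/2$. Let $\mathbb Q$ be the law under which $n$ is also $\mathcal N(0,\Pi)$. Then $d\PP/d\mathbb Q\le\exp(h(n))$. Under $\mathbb Q$, the vectors $y$ and $\zeta$ are independent with law $\mathcal N(0,\Pi/2)$.

Put $\beta=\Lambda y+b$, which is almost surely nonzero, and $v=\Gamma^{-1}\beta/|\beta|_{\Gamma^{-1}}$. Then $v$ is a function of $y$ and $|v|_\Gamma=1$. The slope of $h$ along $v$ is
\[
\sigma:=v^\top\nabla h(n)=|\beta|_{\Gamma^{-1}}+v^\top\Lambda\zeta+v^\top\xi .
\]

\emph{The slope is usually large.} Since $\Lambda\Pi\Lambda\preceq\Lambda\preceq\Gamma$, the eigenvalues $\theta_i$ of $\Gamma^{-1}\Lambda\Pi\Lambda$ lie in $[0,1]$. So
\[
\E_{\mathbb Q}\exp(-|\beta|^2_{\Gamma^{-1}})\le\prod_i(1+\theta_i)^{-1/2}\le2^{-\ud/2}=2^{-8\kappa^2},
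\]
and hence $\mathbb Q(|\beta|_{\Gamma^{-1}}<2\kappa)\le\exp(-\kappa^2/4)$. Given $y$, the variable $v^\top\Lambda\zeta$ is centered Gaussian under $\mathbb Q$ with variance at most $\frac12$. So $\mathbb Q(v^\top\Lambda\zeta<-\kappa/2)\le\exp(-\kappa^2/4)$.

Let $\mathcal B$ be the union of these two events. The Donsker--Varadhan inequality for the function $\frac{\kappa^2}4\one_{\mathcal B}$ gives $\frac{\kappa^2}{4}\PP(\mathcal B)\le\KL(p\|\varphi_\Pi)+\ln3$. Applying Markov's inequality to the event $|\xi|_{\Gamma^{-1}}>\kappa/2$, we obtain
\begin{equation}\label{eq:slope}
\PP(\sigma<\kappa)\le\frac4{\kappa^2}\Big(\KL(p\|\varphi_\Pi)+\ln3+\E|\xi|^2_{\Gamma^{-1}}\Big).
\end{equation}

\emph{A large slope forces a large value.} Under $\mathbb Q$, condition on $y$ and on the component of $\zeta$ that is $\Pi^{-1}$-orthogonal to $v$. Then $n=n_0+sv$, where $s$ is centered Gaussian with variance $1/(2|v|^2_{\Pi^{-1}})\ge\frac12$. The suprema of its density over the intervals $[j,j+1]$, $j\in\mathbb Z$, sum to at most $1+2/\sqrt\pi<3$.

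The function $\chi(s)=h(n_0+sv)$ has $\chi''\ge-1$. Within one such interval, $\chi'\ge\kappa-1\ge\kappa/2$ to the right of the first point at which $\chi'\ge\kappa$. So for any real $k$, the integral of $\exp(\chi)\one\{\chi\le k,\chi'\ge\kappa\}$ over the interval is at most $2\exp(k)/\kappa$. It follows that
\[
\PP(h(n)\le k,\ \sigma\ge\kappa)\le6\exp(k)/\kappa .
\]
We also have $\PP(h(n)\le k)\le\exp(k)$. Therefore
\[
\E h(n)\ge\int_0^{\ln\kappa}\PP(h(n)>k)\,dk-1\ge\big(1-\PP(\sigma<\kappa)\big)\ln\kappa-(1+\ln6)-1 .
\]
Since $2+\ln6<4$, the lemma follows from \eqref{eq:slope}. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:transport}}
We first build an approximate coupling and then make it exact. A \emph{flow} is a countable family of pieces $(c_j,l_j,\mu_j)$, where $c_j\in\mathbb R^m$, $\sum_j\exp(-l_j)\le1$, and the $\mu_j$ are nonnegative functions of finite total mass. Its \emph{input} is $f_{\rm in}=\sum_j\mu_j(\cdot-c_j)$ and its \emph{output} is $g_{\rm out}=\sum_j\mu_j$. Its \emph{defect} and \emph{excess} are
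\[
\mathsf D=\|f_{\rm in}-f\|_1+\|g_{\rm out}-g\|_1,\qquad
\mathsf X=\sum_j\int\big(l_j-\iota(z+c_j,z)\big)_+\mu_j(z)\,dz .
\]
Scaling a flow means scaling every $\mu_j$. Two flows are merged by taking all their pieces and adding $\ln2$ to every $l_j$.

\begin{lemma}\label{lem:complete}
Every flow satisfies $\tau(\Sigma,P)\le\mathsf X+4m\mathsf D+22$.
\end{lemma}
\begin{proof}
Multiply each $\mu_j(z)$ by $\min\{1,(f/f_{\rm in})(z+c_j)\}\min\{1,(g/g_{\rm out})(z)\}$. This does not increase $\mathsf X$. It leaves unmatched densities $0\le f'\le f$ and $0\le g'\le g$ of a common mass $\alpha_0\le\min\{1,\mathsf D\}$. We match these greedily.

Suppose the current remainders $f',g'$ have mass $\alpha>0$, and put $s^2=2m\ln2+4\ln(2/\alpha)$. By Chernoff's bound, their restrictions $f''$ and $g''$ to $\{|e|_{\Sigma^{-1}}\le s\}$ and $\{|z|_{P^{-1}}\le s\}$ each have mass at least $\alpha/2$. On these sets
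\[
\min\{f''(e),g''(z)\}\ge\frac{f''(e)g''(z)}{g(0)},\qquad f(e-z)\ge f(0)\exp(-2s^2),\qquad \iota\ge R-\frac{s^2}2 .
\]
Average over $c\sim f$ and use $f(0)/g(0)=\exp(-R)$. We find a $c$ for which $\mu(z)=\min\{f''(z+c),g''(z)\}$ has mass $p\ge\exp(-R-2s^2)\alpha^2/4$. Remove this piece from the remainders and give it the length $l=\ln(1/p)$. On its support,
\[
l-\iota\le\tfrac52s^2+2\ln(2/\alpha)\le4m+12\ln(2/\alpha).
\]
Repeat. The remaining mass tends to zero, because $p$ is bounded below by a positive increasing function of $\alpha$. The greedy pieces have total excess at most $4m\alpha_0+12\int_0^1\ln(2/x)\,dx$.

Merging them with the original pieces gives a flow of defect zero. It defines a pair $(J,z)$ with $z\sim g$ and $e=z+c_J\sim f$. Every coupling of $f$ and $g$ has $\E\iota=R$. Hence
\[
H(c_J)-R\le\E(l_J-\iota)\le\mathsf X+4m\mathsf D+12(1+\ln2)+\ln2 .\qedhere
\]
\end{proof}

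The single piece $(0,0,g)$ has excess $\int g\,(\ln(f/g))_+\le1$. Therefore
\begin{equation}\label{eq:near}
\tau(\Sigma,P)\le23+4m\|f-g\|_1 .
\end{equation}

We next construct random flows. Let $\chi(e,z)\in[0,1]$ be measurable, and take $N$ independent Poisson codebooks. The flow $\mathsf F(\chi,N)$ has one piece for each point $(t_j,c_j)$ of each codebook $\omega$. That piece has length $\ln N+l(j)\ln2$, with $l(j)$ from Proposition~\ref{prop:pfr}, and density
\[
\mu(z)=N^{-1}f(z+c_j)\,\chi(z+c_j,z)\,\one\{q_\omega(z+c_j)=j\}.
\]
The output of the flow is $g$ times the average over the $N$ codebooks of
\[
Y_\omega(z)=\sum_j\frac{\chi}{\lambda}(z+c_j,z)\,\one\{q_\omega(z+c_j)=j\}.
\]
For a function $b$ of $z$, define $(\mathsf Tb)(e)=\E_\G[b(z)|e]$ and $(\mathsf Mb)(z)=\E_\G[(\mathsf Tb)(e)|z]$. The operator $\mathsf M$ is the Ornstein--Uhlenbeck operator with correlation $\rho_i$ in coordinate $i$. It is self-adjoint on $L^2(g)$. For integers $k\ge0$, put
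\[
d_k=\sum_i\epsilon_i(1-\rho_i^{2k+1}),
\]
so that $\sum_i\epsilon_i^2=d_0\le d_k\le d$.

\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=(\roman*)]
\item The flow $\mathsf F(\chi,N)$ has $\E\mathsf X\le\ln N+\frac12\ln(d+2)+3$.
\item The means of its input and output are the two marginal densities of the measure $\chi\G$. Their expected $L^1$ distances from these means sum to at most $3/\sqrt N$.
\item If $\chi=\one\{\lambda\ge m^2\}$, then $\E Y_\omega(z)^{40}\le C$ for all $z$, and
\[
\E\|\mathsf M^k(Y_\omega-\E Y_\omega)\|^2_{L^2(g)}\le m^{-2}+3\exp(-d_k/4).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to treat $\chi=1$. Kraft's inequality shows that $\exp(\iota-l)$ integrates to at most $1$ against the flow. Now use $(l-\iota)_+\le l-\iota+\exp(\iota-l)$ and Proposition~\ref{prop:pfr}.

(ii) The means are given by Proposition~\ref{prop:pfr}(i). For second moments we use the multivariate Mecke formula \cite[Ch.~4]{LP}. It states that the expectation of a sum over tuples of distinct Poisson points equals the integral, against the product intensity, of the expected summand with those points added.

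Let $U_e(s)=\{(t,c):t<s\lambda(e,e-c)\}$. This set has intensity $s$, and a point of score $s$ wins at $e$ only if $U_e(s)$ contains no other point. The set $U_e(s)\cap U_{e'}(s')$ has intensity at most $\sqrt{ss'}\,\beta\le(s+s')\beta/2$, where
\[
\beta=\beta(e,e')=\int\sqrt{\lambda(e,e-c)\lambda(e',e'-c)}\,\nu(dc)=\exp\Big(-\sum_i\frac{\epsilon_i(e_i-e'_i)^2}{8\rho_i}\Big).
\]
Hence the probability that $U_e(s)\cup U_{e'}(s')$ is empty, integrated over $s,s'>0$, is at most $(1-\beta/2)^{-2}\le1+3\beta$.

Expand $Y_\omega(z)Y_\omega(z')$ into equal and distinct pairs of points. For a point of score $s$, the substitution $t=s\lambda$ cancels its factor $1/\lambda$. Subtracting the product of the means, we get
\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(Y_\omega(z),Y_\omega(z')\big)\le\int\frac{\chi}{\lambda}(z+c,z)\,\nu(dc)+3\iint\beta(z+c,z'+c')\,\nu(dc)\,\nu(dc').
\end{equation}
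By \eqref{eq:mom}, $\int g\operatorname{Var}Y_\omega\le4$. So the expected $L^1$ deviation of the output is at most $2/\sqrt N$. The input is $f$ times an average of $N$ independent variables in $[0,1]$, so its expected deviation is at most $1/\sqrt N$.

(iii) Expand $Y_\omega(z)^{40}$ according to which points coincide, and note that $\chi/\lambda\le1$. The probability that $n$ added points with scores $s_1,\dots,s_n$ all win is at most $\exp(-\max_is_i)$. This integrates to $n!$, which proves the moment bound.

The expected squared norm is the average of the left side of \eqref{eq:cov} over Gaussian pairs $(z,z')$ with marginals $g$ and correlations $\rho_i^{2k}$. The first term on the right is at most $m^{-2}$. In the second, the $i$th coordinate of $z+c-z'-c'$ has variance $2(1-\rho_i^{2k+1})$. Put $x_i=\epsilon_i(1-\rho_i^{2k+1})/2\le\epsilon_i$. Then $1+x_i/\rho_i\ge1/(1-x_i)\ge\exp(x_i)$, so the mean of $\beta$ is $\prod_i(1+x_i/\rho_i)^{-1/2}\le\exp(-d_k/4)$.
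\end{proof}

Applying Lemma~\ref{lem:complete} to $\mathsf F(1,m^2)$ and taking expectations gives
\begin{equation}\label{eq:crude}
\tau(\Sigma,P)\le\tfrac52\ln m+C .
\end{equation}
We may therefore assume that $m$ exceeds a large absolute constant. Let $k=\lceil m^{1/20}\rceil$ and $\chi_1=\one\{\lambda\ge m^2\}$. By \eqref{eq:mom},
\begin{equation}\label{eq:trunc}
d\ge16\ln m\quad\Longrightarrow\quad\G(\chi_1=0)\le m\exp(-d/8)\le1/m .
\end{equation}
There are three cases.

\smallskip\emph{Case 1: $d_0\ge16\ln m$.} Use $\mathsf F(\chi_1,1)$. Its input is at most $f$. By \eqref{eq:trunc} and Lemma~\ref{lem:flow}(iii) with exponent $0$, its expected defect is at most $4/m$. Its expected excess is at most $\frac12\ln(m+2)+3$. Lemma~\ref{lem:complete} completes this case.

\smallskip\emph{Case 2: $d_0<16\ln m\le d_k$.} Now $d\le\sqrt{md_0}\le4\sqrt{m\ln m}$, which leaves room for several codebooks. Let $\mathsf F_1=\mathsf F(\chi_1,k^3)$, and write its output as $g\cdot(\E Y_\omega+u)$. By \eqref{eq:trunc}, its input and $g\,\E Y_\omega$ are within expected $L^1$ distance $1/m$ of $f$ and $g$, respectively. The function $u$ is an average of $k^3$ independent centered terms. Lemma~\ref{lem:flow}(iii) and the Marcinkiewicz--Zygmund inequality give
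\[
\E\|u\|^{40}_{L^{40}(g)}\le Ck^{-60},\qquad \E\|\mathsf M^ku\|_{L^1(g)}\le2/m .
\]

We cancel the fluctuation $u$ with a second flow of small mass. Let $\eta=1/100$ and
\[
b=\sum_{j<k}\mathsf M^ju,\qquad \psi(e,z)=\eta+(1-\eta)\big((\mathsf Tb)(e)-b(z)\big).
\]
The signed measure $\psi\G$ has marginals $\eta f$ and $g\cdot(\eta+(1-\eta)(\mathsf M^ku-u))$. Adding these to the input and output of $(1-\eta)\mathsf F_1$ gives $f$ and $g$, up to expected $L^1$ error $C/m$.

Clip $\psi$ to $[0,2\eta]$, and call the result $2\eta\chi_2$. The operators $\mathsf T$ and $\mathsf M$ are contractions in $L^{40}$, so
\[
\E\|\psi-2\eta\chi_2\|_{L^1(\G)}\le\eta^{-39}\,\E\|\mathsf Tb-b\|^{40}_{L^{40}(\G)}\le Ck^{40}k^{-60}\le C/m .
\]
Given $\mathsf F_1$, draw $\mathsf F_2=\mathsf F(\chi_2,m^2)$ with fresh codebooks, and merge $(1-\eta)\mathsf F_1$ with $2\eta\mathsf F_2$. By Lemma~\ref{lem:flow}, the merged flow has $\E\mathsf D\le C/m$ and
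\[
\E\mathsf X\le3\ln k+\tfrac12\ln(d+2)+2\eta\cdot\tfrac52\ln m+C\le0.45\ln m+\tfrac14\ln\ln m+C .
\]
Lemma~\ref{lem:complete} again gives $\tau\le\frac12\ln m+C$.

\smallskip\emph{Case 3: $d_k<16\ln m$.} We have $1-\rho_i^{2k+1}\ge\frac12\min\{1,k\epsilon_i\}$. So at most $32k\ln m$ coordinates have $\epsilon_i\ge1/k$. By \eqref{eq:crude}, that block has $\tau\le\frac14\ln m+C$. By subadditivity, it suffices to prove the same bound for the remaining block, on which $\sum_i\epsilon_i^2\le32(\ln m)/k$. We restrict all notation except $m$ to that block. The idea is to use the shift $0$ most of the time and a larger shift occasionally.

Rescale so that $P=I$ and $\Sigma=I+\operatorname{diag}(\sigma_i)$. Then $\sigma_i=\epsilon_i/\rho_i\le2\epsilon_i$, and so $\|\sigma\|_2\le Cm^{-1/50}$. Let $g_s$ be the density of $\mathcal N(0,I+s\operatorname{diag}(\sigma_i))$, so that $g_0=g$ and $g_1=f$. The ratio
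\[
\frac{g_s}{g}(x)=\prod_i(1+s\sigma_i)^{-1/2}\exp\Big(\frac{s\sigma_ix_i^2}{2(1+s\sigma_i)}\Big)
\]
is analytic in $s$ on the complex disc $|s|\,\|\sigma\|_2\le1/200$. On this disc,
\[
\ln\int\Big|\frac{g_s}g\Big|^{50}g=\sum_i\Big[-25\ln|1+s\sigma_i|-\tfrac12\ln\Big(1-50\operatorname{Re}\frac{s\sigma_i}{1+s\sigma_i}\Big)\Big]\le C,
\]
because the terms linear in $s\sigma_i$ cancel. By Cauchy's formula, the $j$th Taylor coefficient of $g_s/g$ at $s=0$ has $L^{50}(g)$ norm at most $C(200\|\sigma\|_2)^j$.

Suppose a fixed polynomial $\sum_n\theta_ny^n$ vanishes to order $J$ at $y=1$. Then $\sum_n\theta_nn^j=0$ for $j<J$. Hence, for large $m$,
\begin{equation}\label{eq:diff}
\Big\|\sum_n\theta_n\,g_n/g\Big\|_{L^{50}(g)}\le C_\theta\,m^{-J/50},
\end{equation}
where $C_\theta$ depends only on the polynomial.

Let $a(y)=\sum_na_ny^n$ be the Taylor polynomial of degree $50$ of $(y-1)/(y^{20}-1)$ at $y=1$. Put $\mu=\sum_na_ng_n$ and $\nu'=\mathcal N(0,20\operatorname{diag}(\sigma_i))$, and note that $g_n*\nu'=g_{n+20}$. Apply \eqref{eq:diff} to $a(y)-\frac1{20}$ with $J=1$, and to $a(y)(y^{20}-1)-(y-1)$ with $J=50$. This gives
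\[
\big\|\mu/g-\tfrac1{20}\big\|^{50}_{L^{50}(g)}\le C/m,\qquad \|(g-\mu)+\mu*\nu'-f\|_1\le C/m .
\]
Clip $\mu/g$ to $[0,\frac1{10}]$, and call the result $\chi(z)/10$. By the first estimate, this changes $\mu$ by at most $C/m$ in $L^1$.

Now merge two flows. One is the single piece $(0,0,g-\chi g/10)$, whose excess is at most $1$. The other is $\frac1{10}\mathsf F(\chi,m^2)$, built for the Gaussian pair $(g_{20},g)$. By Lemma~\ref{lem:flow}(ii), the merged flow has expected defect at most $C/m$ relative to $(f,g)$.

Lemma~\ref{lem:flow}(i) measures the excess of the second flow against $\iota'=\ln(g(z)/g_{20}(e))$. We have $(l-\iota)_+\le(l-\iota')_++f(e)/g_{20}(e)$, and the input of that flow is at most $g_{20}$. So the merged flow has $\E\mathsf X\le\frac1{10}\cdot\frac52\ln m+C$. Lemma~\ref{lem:complete} gives $\tau\le\frac14\ln m+C$ on this block, as required. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:pure}}
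Choose a coupling with $e-z=c_J$, $J\in\mathbb N$, and $H(J)\le R+\tau+\frac12$. Drawing $J$ from its conditional law given $e$ defines a transition kernel $\mathsf K$ from $e$ to $A(e-c_J)+w$. The density $f$ is invariant for $\mathsf K$. It is the only invariant law, since $\mathsf K$ has a strictly positive transition density.

Encode $J$ by the bit $0$ followed by a Shannon code. When $e\sim f$, the mean length is strictly less than $(R+\tau)/\ln2+3$, and $\E|z|^2_\Theta=\Tr(\Theta P)<D$. We preserve both strict inequalities through two approximations.

The identity \eqref{eq:gauss} holds with $P$ in place of $\hat P$. It shows that for every bounded set $Z$ there is a constant $C_Z$ with
\begin{equation}\label{eq:dom}
\varphi_W(e-Az)\le C_Zf(e)\qquad\text{for all }z\in Z,\ e\in\mathbb R^m .
\end{equation}
Any rule with bounded error satisfies Doeblin's condition. It therefore has a unique invariant density, which by \eqref{eq:dom} is at most a multiple of $f$.

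\emph{Step 1: truncation.} Introduce a \emph{fallback} that rounds $e$ to $\mathbb Z^m$. It is signaled by the bit $1$, followed by a prefix code for $\mathbb Z^m$ with lengths $O(1+\ln(1+|e|))$. Its error lies in the cube $U=[-\frac12,\frac12]^m$.

Let $\alpha_n$ be the probability of the event $\{|e|_\infty>n\text{ or }J>n\}$ when $e\sim f$, and put $\eta_n=2C_U\alpha_n$. Then $\eta_n>0$ and $\eta_n\to0$. For large $n$, rule $n$ draws $J$ as before. It uses the fallback on the event above, and also, independently, with probability $\eta_n$. Its error is bounded.

Let $f_n$ be its invariant density and $M_n=\|f_n/f\|_\infty<\infty$. The stationary probability of a fallback is at most $\eta_n+M_n\alpha_n$. Invariance and \eqref{eq:dom} give
\[
M_n\le(1-\eta_n)M_n+C_U(\eta_n+M_n\alpha_n),
\]
and hence $M_n\le2C_U$. In particular, the probability of a fallback tends to zero.

Every weak-$*$ limit point of $f_n/f$ in $L^\infty$, multiplied by $f$, is thus an invariant probability density for $\mathsf K$. So $f_n/f\to1$ weak-$*$. The conditional means given $e$ of the original word length and of $|z|^2_\Theta$ belong to $L^1(f)$, so their integrals against $f_n$ converge to their integrals against $f$. The contribution of the fallback vanishes by dominated convergence. Fix $n$ so large that rule $n$ satisfies both strict inequalities.

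\emph{Step 2: purification.} Rule $n$ is deterministic outside $[-n,n]^m$ and uses finitely many indices inside. Divide this cube into subcubes of side $1/i$. Split each subcube into measurable parts, one for each index, so that the volume of each part equals the integral over the subcube of the probability of that index. This defines deterministic quantizers $q^{(i)}$. The indicators of their cells converge weak-$*$ to the index probabilities of rule $n$. All their errors lie in one compact set $Z$.

Let $\varsigma_i$ be the stationary law of the error under $q^{(i)}$, and pass to a weakly convergent subsequence $\varsigma_i\to\varsigma$. The stationary input densities $\int\varphi_W(\cdot-Az)\,\varsigma_i(dz)$ converge pointwise and are dominated by $C_Zf$. Together with the convergence of the cells, this lets us pass to the limit in the stationarity equation. Hence $\varsigma$ is the stationary error law of rule $n$. For the same reason, the stationary means of the word length and of $|z|^2_\Theta$ converge to those of rule $n$. So $q^{(i)}$ has the required properties for some large $i$. \hfill$\square$

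\makeatletter
\immediate\write\@auxout{\string\newlabel{sec:converseref}{{III}{}}}
\makeatother
\end{document}
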